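# Diagonalise first, quote once: a minimal proof of Kavvos's intensional recursion theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kavvos's intensional recursion theorem is a categorical form of Kleene's second recursion theorem. We prove it by a chain of four equations, with no lemma. The proof does not need the hypothesis that quotation preserves products, and without that hypothesis the fixed point used in the original proof can fail. Countermodels show that no proof from Kavvos's axioms uses fewer axiom instances than ours.

## 1. Introduction

### Previous results

Lawvere [7] proved that if $r:X\times X\to Y$ is weakly point-surjective, then every arrow $Y\to Y$ has a fixed point. The central theorem of Kavvos's *On the Semantics of Intensionality* [4, Theorem 6] is an intensional analogue. It concerns an operation $Q$, read as "code of", which need not respect equality of arrows. Under suitable hypotheses, every $t:QY\to Y$ admits a point $y$ equal to the result of applying $t$ to the code of $y$. The theorem reappears as the Intensional Recursion theorem in [5, Theorem 54], where $Q$ is assumed to preserve products.

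The simplest earlier proof of this theorem that I know is Kavvos's own. It is a six-step calculation together with a lemma that commutes $Q$ with pairing [4, Proposition 1].

Abramsky and Zvesper [1] and Roberts [9] weakened the product structure needed for Lawvere's extensional theorem. Ramesh [8] proved fixed-point theorems for introspective theories, and Ikeda [3] proved an intensional fixed-point theorem for fibrations with codes. These last two works use different axioms, and I make no claim about the length of their proofs within their own frameworks. Any derivation of Kavvos's theorem through them is subject to the lower bound in Section 5.

### What is new

1. **A four-step proof** of the full theorem (Theorem 1). It uses neither product preservation nor two of the three axioms for an exposure.
2. **Optimality** (Theorem 2). The proof uses four axiom instances, against eleven for the original with its lemma written out. No proof uses fewer than four.
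3. **The change of fixed point is necessary** (Proposition 3). Under our weaker hypotheses, no point of the form used by Kavvos need be a fixed point. Thus our proof cannot be obtained by deleting steps from his.

The diagonal idea is classical [6, 7], and naming the diagonal of $r$ is standard in proofs of Lawvere's theorem (see [9]). Our observation is that one should apply $Q$ to this diagonal as a single unary arrow. Then $Q$ never has to be moved across a pairing.

The complete proof is in Section 3. The later sections only measure the simplification.

## 2. Setting

A *P-category* [2] has a partial equivalence relation $\sim$ on each hom-set. An *arrow* is a self-related element of a hom-set. Composition respects $\sim$, and the category laws hold up to $\sim$.

We work in a *cartesian* P-category. It has a terminal object $1$ and chosen products. Pairing respects $\sim$ and satisfies

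- **(Pair)** $\pi_i\circ\langle f_1,f_2\rangle\sim f_i$, $\ \langle\pi_1\circ h,\pi_2\circ h\rangle\sim h$, and $\ \langle f,g\rangle\circ h\sim\langle f\circ h,g\circ h\rangle$.

A *point* of $U$ is an arrow $1\to U$.

Let $Q$ assign an object $QU$ to each object $U$, and an arrow $Qf:QU\to QV$ to each arrow $f:U\to V$. We do **not** assume that $f\sim g$ implies $Qf\sim Qg$. Kavvos calls $Q$ an *exposure* if it satisfies

- **(Id)** $Q(\mathrm{id})\sim\mathrm{id}$;
- **(Comp)** $Q(g\circ f)\sim Qg\circ Qf$;
- **(Refl)** $Qf\sim Qg$ implies $f\sim g$, for parallel $f,g$.

An exposure is *product-preserving* if it also satisfies

- **(Cart)** $Q(\pi_i\circ\langle f_1,f_2\rangle)\sim Qf_i$ and $Q\langle\pi_1\circ h,\pi_2\circ h\rangle\sim Qh$;
- **(Prod)** the arrows $\langle Q\pi_1,Q\pi_2\rangle$ and $Q1\to1$ have inverses up to $\sim$, written $m:QU\times QV\to Q(U\times V)$ and $m_0:1\to Q1$.

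The last two hypotheses concern arrows $\delta:X\to QX$ and $r:X\times X\to Y$.

- **(Quote)** For every point $a$ of $X$, we have $\delta\circ a\sim Qa\circ m_0$.
- **(Rep)** For every $f:X\to Y$ there is a point $x$ of $X$ such that $r\circ\langle x,a\rangle\sim f\circ a$ for all points $a$ of $X$. We say that $x$ *represents* $f$.

In the terminology of [4], (Rep) says that $r$ is a *weak-point surjection*. For $X=QA$, (Quote) says that $\delta$ is a *reasonable quoting device*.

An *intensional fixed point* (IFP) of $t:QY\to Y$ is a point $y$ of $Y$ such that
$$y\sim t\circ Qy\circ m_0 .$$

**Kavvos's theorem.** *If $X=QA$ and all the hypotheses above hold, then every $t:QY\to Y$ has an IFP.*

The statement in [4] says "monoidal" where [5] says "product-preserving". The next theorem covers either reading.

## 3. The proof

**Theorem 1.** *In a cartesian P-category, let $X$ and $Y$ be any objects and let $m_0:1\to Q1$ be any arrow. If (Comp), (Quote) and (Rep) hold, then every $t:QY\to Y$ has an IFP.*

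**Proof.** Put $d=r\circ\langle\mathrm{id},\mathrm{id}\rangle:X\to Y$, and let $x$ represent $t\circ Qd\circ\delta:X\to Y$. Then
$$
\begin{aligned}
d\circ x&\sim r\circ\langle x,x\rangle &&\text{(Pair)}\\
&\sim t\circ Qd\circ\delta\circ x &&\text{(Rep)}\\
&\sim t\circ Qd\circ Qx\circ m_0 &&\text{(Quote)}\\
&\sim t\circ Q(d\circ x)\circ m_0 &&\text{(Comp)}.
\end{aligned}
$$
So $d\circ x$ is an IFP of $t$. ∎

No step replaces an arrow by an equivalent one underneath $Q$. Taking $X=QA$ gives Kavvos's theorem.

## 4. Comparison with the original proof

Define the *cost* of a proof as the number of distinct instances of the eight labelled hypotheses that it uses, after every lemma and cited theorem has been replaced by its proof. Logic, the category laws, terminality of $1$, and compatibility of composition and pairing with $\sim$ are free. Moving work into a lemma therefore does not reduce the cost.

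Kavvos lets $x$ represent $t\circ Qr\circ m\circ\langle\delta,\delta\rangle$ and computes
$$
\begin{aligned}
r\circ\langle x,x\rangle
&\sim t\circ Qr\circ m\circ\langle\delta,\delta\rangle\circ x&&\text{(Rep)}\\
&\sim t\circ Qr\circ m\circ\langle\delta\circ x,\delta\circ x\rangle&&\text{(Pair)}\\
&\sim t\circ Qr\circ m\circ\langle Qx\circ m_0,Qx\circ m_0\rangle&&\text{(Quote)}\\
&\sim t\circ Qr\circ m\circ\langle Qx,Qx\rangle\circ m_0&&\text{(Pair)}\\
&\sim t\circ Qr\circ Q\langle x,x\rangle\circ m_0&&(*)\\
&\sim t\circ Q(r\circ\langle x,x\rangle)\circ m_0&&\text{(Comp)}.
\end{aligned}
$$
Step $(*)$ uses the lemma $Q\langle f,g\rangle\sim m\circ\langle Qf,Qg\rangle$, whose proof is left to the reader in [4]. With $p=\langle f,g\rangle$, the direct proof is
$$
\begin{aligned}
Qp&\sim m\circ\langle Q\pi_1,Q\pi_2\rangle\circ Qp&&\text{(Prod)}\\
&\sim m\circ\langle Q\pi_1\circ Qp,\ Q\pi_2\circ Qp\rangle&&\text{(Pair)}\\
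&\sim m\circ\langle Q(\pi_1\circ p),\ Q(\pi_2\circ p)\rangle&&\text{(Comp), twice}\\
&\sim m\circ\langle Qf,Qg\rangle&&\text{(Cart), twice}.
\end{aligned}
$$

The counts are as follows.

| Proof | Pair | Rep | Quote | Comp | Cart | Prod | Cost |
|---|---|---|---|---|---|---|---|
| Original, with its lemma | 3 | 1 | 1 | 3 | 2 | 1 | 11 |
| Theorem 1 | 1 | 1 | 1 | 1 | 0 | 0 | 4 |

The shorter proof loses no information about the fixed point. Under all of Kavvos's hypotheses, (Comp), (Id) and the lemma give $Qd\sim Qr\circ m\circ\langle\mathrm{id},\mathrm{id}\rangle$. Hence the same $x$ serves in both proofs, and
$$Q(d\circ x)\sim Qr\circ m\circ\langle Qx,Qx\rangle\sim Q(r\circ\langle x,x\rangle).$$
The two fixed points are then intensionally equal in the sense of [4, Definition 2].

## 5. Four instances are necessary

**Theorem 2.** *Every proof of Kavvos's theorem uses an instance from each of the four groups*
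$$\{\mathrm{Rep}\},\qquad\{\mathrm{Comp}\},\qquad\{\mathrm{Quote}\},\qquad\{\mathrm{Pair},\mathrm{Cart},\mathrm{Prod}\}.$$
*Hence the minimum cost is exactly four.*

**Proof.** For each group we give a structure with $X=QA$ that satisfies all the hypotheses outside the group, and in which some $t$ has no IFP. A proof avoiding the group would be valid in that structure, which is impossible.

In all four structures, $\sim$ is equality, and $m$ and $m_0$ are identities. In the first three, products are genuine, so (Pair) holds. Since $\sim$ is equality, (Cart) then holds too. Write $\neg s=1-s$ for $s\in\{0,1\}$.

We use the classical universal open set. Let $C=\{0,1\}^{\mathbb N}$ be Cantor space, with a countable base $B_0,B_1,\dots$. Let $S$ be the set $\{0,1\}$ with $\{1\}$ as its only nontrivial open set. Let $J$ be the set $\{0,1\}$ with the discrete topology. Define $u:C\times C\to S$ by
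$$u(x,a)=1\iff\text{there is } n \text{ with } x_n=1\text{ and }a\in B_n .$$
This map is continuous, because $u^{-1}(1)=\bigcup_n\{x:x_n=1\}\times B_n$. Moreover,

> (U) every continuous $f:C\to S$ equals $u(x,-)$ for some $x\in C$.

Indeed, put $x_n=1$ exactly when $B_n\subseteq f^{-1}(1)$.

**Without (Rep).** Use the category of sets, with $Q$ the identity functor. Take $X=A=1$, $Y=\{0,1\}$, $\delta=\mathrm{id}$ and $r$ constant. All the other hypotheses hold, and $t=\neg$ has no IFP.

**Without (Comp).** Use topological spaces, with $X=A=C$, $Y=S$, $\delta=\mathrm{id}$ and $r=u$. Then (Rep) holds by (U).

Let $Q$ fix every object and every arrow, except that it exchanges the two arrows $1\to S$. It is injective on hom-sets, so (Refl) holds. The exchanged arrows are not identities or points of $C$. Nor are they projections, since a product with factor $S$ is never a singleton. Thus (Id), (Quote) and (Prod) hold.

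The arrow $t=\mathrm{id}_S$ has no IFP, because $Qy\ne y$ for both points $y$ of $S$.

**Without (Quote).** Use sets equipped with an ordered pair of topologies. An arrow is a function that is continuous for the first topologies and for the second topologies. Products are formed in each topology separately.

Let $Q$ exchange the two topologies and leave functions unchanged. It is a faithful functor that preserves products strictly, so (Id), (Comp), (Refl) and (Prod) hold.

Let $X$ be $C$, with the Cantor topology first and the discrete topology second. Put $A=QX$, so that $X=QA$, and let $\delta$ be any constant map. Let $Y=\{0,1\}$, whose only nontrivial open set is $\{1\}$ in the first topology and $\{0\}$ in the second.

Then $r=u$ is an arrow $X\times X\to Y$, since the second topology on its domain is discrete. Every arrow $X\to Y$ is in particular a continuous map $C\to S$, so (Rep) holds by (U). But $t=\neg$ is an arrow $QY\to Y$, and an IFP would satisfy $y=1-y$.

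**Without (Pair), (Cart) and (Prod).** Use topological spaces, with $Q$ the identity functor, $X=A=C$, $Y=J$ and $\delta=\mathrm{id}$. Then (Id), (Comp), (Refl) and (Quote) hold.

Interpret the "product" of $U$ and $V$ as $U\times V\times J$, with its first two projections. Define the *tagged pairing* by
$$\langle f,g\rangle(w)=(f(w),g(w),0),$$
with one exception: for points $x,a:1\to X$, put
$$\langle x,a\rangle=(x,a,u(x,a)).$$
Every such pairing is continuous. Let $r(x,a,j)=j$, so that $r\circ\langle x,a\rangle=u(x,a)$. A continuous map $C\to J$ is also continuous as a map to $S$, so (Rep) holds by (U). Again $t=\neg$ has no IFP.

The four groups are disjoint, so every proof has cost at least four. The proof of Theorem 1 attains this bound. ∎

## 6. Why the fixed point has to change

We always have $d\circ x\sim r\circ\langle x,x\rangle$. However, being an IFP is not invariant under $\sim$, and this is why the two proofs need different hypotheses.

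**Proposition 3.** *There is a cartesian P-category with an exposure $Q$, arrows $\delta$ and $r$ satisfying (Quote) and (Rep) with $X=QA$, and an arrow $t:QY\to Y$, such that no point of the form $r\circ\langle x,a\rangle$ is an IFP of $t$.*

**Proof.** We use a variant of Scott's equilogical spaces. An object is a topological space $U$ with an equivalence relation $\equiv$. An arrow is a continuous map preserving $\equiv$. Put $f\sim g$ when $f(w)\equiv g(w)$ for all $w$. The one-point space is terminal.

Let $X=A=(C,=)$. Take the product of $U$ and $V$ to be $U\times V\times J$, where $\equiv$ compares the first two coordinates and ignores the tag in $J$. Use the tagged pairing of Section 5. Since tags are ignored, pairing respects $\sim$ and (Pair) holds.

Define $Q(U,\equiv)=(U,=)$ and $Qf=f$. This satisfies (Id), (Comp) and (Refl). We have $QX=X$ and $Q1=1$, and (Quote) holds with $\delta$ and $m_0$ the identities.

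Let $Y$ be the ordinary topological product $S\times J$, with $(s,j)\equiv(s',j')$ exactly when $s=s'$. Define
$$r(x,a,j)=(u(x,a),\,j),\qquad t(s,j)=(1-j,\,0).$$
The map $r$ is continuous and preserves $\equiv$. The map $t$ is an arrow $QY\to Y$, because $J$ is discrete and the relation on $QY$ is equality. Applying (U) to the first coordinate of an arrow $X\to Y$ gives (Rep).

A point $(s,j)$ is an IFP of $t$ exactly when $s=1-j$. But
$$r\circ\langle x,a\rangle=(u(x,a),\,u(x,a))$$
always has $s=j$. ∎

In this example $d(a)=(u(a,a),0)$, so $t\circ Qd\circ\delta$ is constantly $(1,0)$. The proof of Theorem 1 therefore returns $d\circ x=(1,0)$, which is an IFP.

## References

1. S. Abramsky and J. Zvesper, *From Lawvere to Brandenburger–Keisler: interactive forms of diagonalization and self-reference*, arXiv:1006.0992.
2. D. Čubrić, P. Dybjer and P. J. Scott, *Normalization and the Yoneda embedding*, Mathematical Structures in Computer Science 8 (1998), 153–192.
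3. Y. Ikeda, *Gödel coding on fibrations and geminal categories*, arXiv:2606.01165 (2026).
4. G. A. Kavvos, *On the Semantics of Intensionality*, FoSSaCS 2017; arXiv:1602.01365. Numbering follows the arXiv version.
5. G. A. Kavvos, *On the Semantics of Intensionality and Intensional Recursion*, DPhil thesis, University of Oxford, 2017; arXiv:1712.09302.
6. S. C. Kleene, *On notation for ordinal numbers*, Journal of Symbolic Logic 3 (1938), 150–155.
7. F. W. Lawvere, *Diagonal arguments and cartesian closed categories* (1969), Reprints in Theory and Applications of Categories 15 (2006), 1–13.
8. S. Ramesh, *Introspective Theories and Geminal Categories*, PhD thesis, University of California, Berkeley, 2023.
9. D. M. Roberts, *Substructural fixed-point theorems and the diagonal argument: theme and variations*, Compositionality 5, issue 8 (2023); arXiv:2110.00239.
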